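# The exact pinning region of bistable equations on periodic trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hupkes, Stehlík, Švígler and Yu gave sufficient conditions for a bistable front on a periodic tree to be pinned. We give a criterion that is also necessary. For entire nonlinearities, including the cubic, we prove that the pinning interval never collapses to a point, on any periodic tree and at any diffusion strength. For the cubic we prove propagation reversal and two-sided exponential bounds on the width of the pinning interval. On $\mathbb Z$ the width is $\exp(-2\sqrt2\,\pi^2\sqrt d+O(\log d))$.

## 1. Introduction

Layer solutions on a $p$-periodic tree satisfy
$$\dot u_n=F_n(u;a):=d(Lu)_n+g(u_n;a),\qquad (Lu)_n=\alpha_n(u_{n+1}-u_n)-\beta_n(u_n-u_{n-1}),\tag{1}$$
with $d>0$ and $0<a<1$. In the notation of [1], $\alpha_n=k_n\omega_{n+1/2}$ and $\beta_n=\omega_{n-1/2}$. We call the positive $p$-periodic pair $(\alpha,\beta)$ the *medium*, and put $\hat k=\prod_{n=1}^p\alpha_n/\beta_n=\prod_{n=1}^p k_n$.

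As in [1], $g$ is $C^2$ and $g(\cdot;a)$ vanishes exactly at $0,a,1$, with $g_u<0$ at $0$ and $1$ and $g_u>0$ at $a$. We add the usual condition $g_a<0$ for $0<u<1$. Examples are the cubic $u(1-u)(u-a)$ and the function $e^{2u}u(1-u)(u-a)$ of [1].

We use the comparison principle and the following existence result [1, Prop. 2.1], which is based on [2]. There is a unique $c=c(a,d)$ for which (1) has a solution $U_n(t)=\Phi_n(n-ct)$ with nondecreasing profiles $\Phi_n=\Phi_{n+p}$ connecting $0$ to $1$. The profiles are $C^1$ if $c\ne0$. The *pinning region* is the set where $c=0$.

### Previous results

Extending [3, 5], the main theorems of [1] (Theorems 2.3 and 2.4) construct subsets of the pinning region, which are shown to be nonempty by taking $d$ small. Their distance from the true boundary is studied numerically. Theorem 2.5 of [1] gives $c<0$ for large $d$ when $\hat k>1$. No result there gives $c>0$ on such trees.

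For $p=1$, the pinned values of $a$ form an interval [4], and propagation reversal is studied in [5]. For large $d$, the speed estimate of [6] confines the reversal to an $a$-interval of length $O(d^{-1/2})$. For the piecewise linear McKean reaction the region is known exactly [7].

For special nonlinearities the pinning interval collapses to a point [8, 9]. The generic pinning theorem of [10] does not decide whether this happens for the cubic. Exponentially small widths on $\mathbb Z$ were derived formally in [11]. Rigorous results on the related splitting of separatrices of area-preserving maps include [13–16]; the lower bounds there rest on a nonvanishing Stokes constant.

### New results

A *lower certificate of length $N$* is a sequence $w$ such that, for some $n_0$:

- $w_n=0$ for $n\le n_0$, and $0<w_n<1$ for $n>n_0$;
- $w_n=w_{n_0+N}>a$ for $n\ge n_0+N$;
- $F_n(w;a)>0$ for $n_0<n\le n_0+N$.

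This is a finite system of inequalities in $N$ unknowns. It resembles the condition of [1, Thm. 2.3], but only the last unknown must exceed $a$.

The substitution $u_n\mapsto1-u_{-n}$, $a\mapsto1-a$ preserves our class of equations and reverses $c$. So every statement has a mirror version. An *upper certificate* is the mirror version of a lower one. Let $\mathcal Q_N$ be the set of $(a,d)$ having both certificates of length $N$.

**Theorem A (exact criterion).** There are continuous functions $0\le a_-\le a_+\le1$ of $d$ and the medium such that $c<0$ iff $a<a_-$, and $c>0$ iff $a>a_+$. A lower certificate exists iff $a<a_+$, and an upper certificate exists iff $a>a_-$. If $0<a_+<1$, a lower certificate of length $N$ exists for all $a<a_+-Ce^{-N/C}$, with $C$ independent of $N$. The mirror statement holds at $a_-$.

**Theorem B (no collapse).** Suppose each $g(\cdot;a)$ extends to an entire function. Then $\{c<0\}$ and $\{c>0\}$ have disjoint closures in the space of parameters $(a,d,\alpha,\beta)$. For every medium and every $d$, the set of pinned $a$ is empty or an interval of positive length. The pinning region is exactly the closure of $\bigcup_N\mathcal Q_N$ in $(0,1)\times(0,\infty)$.

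**Corollary C.** Let $g$ be the cubic.

1. If $\hat k=1$, then for every $d>0$ the pinning interval contains $\frac12$ and has positive length.
2. As $d\to0$, $a_+=\max_jA_j(d)+O(d^2)$, where
$$A_j(d)=1-2\sqrt{\beta_jd}+\alpha_jd+\Big(\sqrt{\beta_j}\,(\alpha_{j-1}+\alpha_j)-\frac{\alpha_j\beta_{j+1}}{2\sqrt{\beta_j}}\Big)d^{3/2}.$$
3. If $\hat k>1$ and $a$ is close to $1$, there are $0<d_0<d_1<d_2<d_3\le d_4$ such that $c=0$ on $(0,d_0]$, $c>0$ at $d_1$, $c=0$ on $[d_2,d_3]$, and $c<0$ on $(d_4,\infty)$.

In part 2 the inequality "$\ge$" is proved in [1, §8]; the reverse inequality is new.

To state the last theorem, let $m_n>0$, with $\sum_1^pm_n=1$, be the stationary distribution of $L$ on $\mathbb Z/p\mathbb Z$. For periodic $\varphi$, the equation $Lf=\varphi$ has a periodic solution iff $\sum_1^p m_n\varphi_n=0$. So there is a unique sequence $x$ with $x_0=0$, $x_{n+p}=x_n+1$ and $Lx$ equal to a constant $v$.

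The increments $\ell_n=x_{n+1}-x_n$ are positive. Indeed one of them is, and $\alpha_n\ell_n-\beta_n\ell_{n-1}=v$ propagates positivity forwards if $v\ge0$ and backwards if $v\le0$. Put
$$D=\tfrac12\sum_{n=1}^pm_n(\alpha_n\ell_n^2+\beta_n\ell_{n-1}^2).$$
On the homogeneous $k$-ary tree, $v=k-1$ and $2D=k+1$.

**Theorem D (width).** Let $g$ be the cubic. Fix $p$, $K\geq1$ and a compact $J\subset(0,1)$. There is $C$ such that the following holds whenever $K^{-1}\le\alpha_n,\beta_n\le K$, $a\in J$ and $d\ge C$.

1. $\big|c-p(a-\frac12)\sqrt{2Dd}+pvd\big|\le C$.
2. If $c(a,d)=0$, then $e^{-C\sqrt d}\le a_+-a_-\le d^{C}e^{-2\pi^2\sqrt{2Dd}}$.
3. If $c(a,d)=0$ and $p=1$, then $a_+-a_-\ge d^{-C}e^{-2\pi^2\sqrt{2Dd}}$.

Part 1 extends the speed estimate of [6], for the cubic, to periodic media. Parts 2 and 3 concern media with $\hat k=1+O(d^{-1/2})$, the only ones that pin such $a$ at large $d$. These include all media with $\hat k=1$ and the reversal regime of [6]. For $p\ge2$ we do not determine the constant in the exponent.

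Theorem B rests on Ushiki's argument against saddle connections [12]. Theorem D combines it with Lazutkin's complex-time method [13, 14]. The Borel transform idea for part 3 comes from [15, 17].

## 2. Proof of Theorem A

A *front* is a $[0,1]$-valued sequence with limits $0$ at $-\infty$ and $1$ at $+\infty$. A *translate* is a shift by a multiple of $p$. The front $U(0)$ satisfies $F(U(0))\ge0$ if $c\le0$, and $F(U(0))\le0$ if $c\ge0$.

**Lemma 1.**

(a) For $a$ in a compact subset of $(0,1)$ there is $M$ such that, for small $\epsilon>0$ and all $u\in[0,1]$,
$$g(u-\epsilon;a-M\epsilon)\ge g(u;a)+\epsilon/M.$$

(b) If $w\in\ell^\infty$, $F(w)\ge0$, $0<\sup w<1$ and $w_n\le0$ for $n\ll0$, then $c\le0$.

(c) If $u$ is a front, $\|w-u\|_\infty<\min(a,1-a)$ and $\inf_nF_n(w)>0$, then $c\le0$.

*Proof.* (a) We have $g_u<0$ near $0$ and $1$, and $g_a<0$ on $(0,1)$. So $-g_u-Mg_a\ge2/M$ on $[0,1]$ for large $M$. Apply Taylor's formula.

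(b) The sequence $w$ lies below a translate of $U(0)$, hence below that translate of $U(t)$ for all $t\ge0$. If $c>0$, then $U_n(t)\to0$, contradicting $\sup w>0$.

(c) Let $l$ be $\sup w$ or $\limsup_{n\to-\infty}w_n$. Along sites realising $l$ we have $\limsup(Lw)_n\le0$, so $g(l)>0$. Since $\limsup_{-\infty}w<a<\sup w$, this gives $\limsup_{-\infty}w<0$ and $\sup w<1$. Apply (b). ∎

**Lemma 2.** The sets $\{c<0\}$ and $\{c>0\}$ are open in $(a,d,\alpha,\beta)$.

*Proof.* Let $c<0$. Then $\dot U\ge0$ solves the linearised equation. A zero of $\dot U_n$ would force $\dot U_{n\pm1}=0$ at that time, and inductively $U$ would be stationary. So $\dot U>0$, uniformly where $U$ is bounded away from $0$ and $1$.

For $w(t)=U(t/2)-\epsilon$ with $\epsilon$ small,
$$\dot w-F(w)=-\tfrac12\dot U+g(U)-g(U-\epsilon)$$
is therefore bounded above by a negative constant. So $w$ is a subsolution for all nearby parameters. By comparison, their waves satisfy $\liminf_{t\to\infty}\tilde U_n(t)\ge1-\epsilon$ for all $n$, which forces a negative speed. The case $c>0$ is the mirror version. ∎

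Stationary solutions are orbits of the period map $T:(u_0,u_1)\mapsto(u_p,u_{p+1})$, a diffeomorphism of the plane. Its fixed points $u\equiv0$ and $u\equiv1$ are saddles. Indeed, in the variables $(u_n,u_n-u_{n-1})$ each linearised step is a positive matrix with upper left entry greater than $1$. So one multiplier exceeds $1$, and by the mirror argument the other lies in $(0,1)$. In particular, stationary fronts converge exponentially at both ends.

*Proof of Theorem A.* Put $a_+=\sup\{a:c\le0\}$, with $\sup\emptyset=0$. A lower certificate satisfies Lemma 1(b). It remains a certificate for slightly larger $a$, for all smaller $a$, and for larger $N$. So its existence implies $c\le0$ and $a<a_+$.

Conversely, let $c(a',d)\le0$ and let $u=U(0)$ be the front at $a'$. For small $\epsilon$, put $w=u-\epsilon$ and $a=a'-M\epsilon$. Lemma 1(a) gives $F(w;a)\ge\epsilon/M$. Let $n_0$ be the last site with $w_{n_0}\le0$. Choose $n_1>n_0$ with $w_{n_1}>a$ and $d\alpha_{n_1}|u_{n_1+1}-u_{n_1}|<\epsilon/M$. Replace $w$ by $0$ on $n\le n_0$ and by $w_{n_1}$ on $n\ge n_1$. The result is a certificate of length $n_1-n_0$. So certificates exist for all $a<a_+$.

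By Lemma 2, $c\le0$ also holds at $a_+$, if $a_+\in(0,1)$. Thus $c>0$ iff $a>a_+$. For fixed $a$, both $a<a_+$ and $a>a_+$ are open conditions, so $a_+$ is continuous. The mirror argument gives $a_-$, and necessarily $a_-\le a_+$.

If $0<a_+<1$, take $a'=a_+$. Then $u$ is stationary and converges exponentially, so we can choose $n_1-n_0\le C\log(1/\epsilon)$. ∎

## 3. Proof of Theorem B

**Lemma 3 (after Ushiki).** Let $Z^\pm:\mathbb C\to\mathbb C^2$ be injective holomorphic immersions whose images share uncountably many points. Then $Z^-=Z^+\circ A$ for an affine bijection $A$.

*Proof.* The non-isolated points of $\{(z,z'):Z^-(z)=Z^+(z')\}$ form a nonempty closed set. Near each such point the two local curves coincide, by the identity theorem. By injectivity, this closed set is the graph of a biholomorphism $A$ between open subsets of $\mathbb C$.

Glue two copies of $\mathbb C$ along $A$. Since the graph is closed, the result is Hausdorff, so it is a connected Riemann surface $S$. It has a nonconstant holomorphic map to $\mathbb C^2$, so it is not compact. It contains $\mathbb C$, so its universal cover is not the disc. The cover is therefore $\mathbb C$.

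Each inclusion $\mathbb C\to S$ lifts to an injective entire function, which is onto. Hence both inclusions are onto, and $A$ is an automorphism of $\mathbb C$. ∎

If $g$ is entire, $T$ is a holomorphic automorphism of $\mathbb C^2$. By Poincaré's classical construction, the stable and unstable manifolds of its saddles are images of injective holomorphic immersions of $\mathbb C$. The unstable manifold of $u\equiv0$ does not contain $u\equiv1$, so it differs from the stable manifold of $u\equiv1$. By Lemma 3, *at most countably many stationary solutions connect $0$ to $1$.*

By Lemma 2, a point in both closures has $c=0$. Let $u$ be a stationary front there, and let $\mathcal L=dL+g_u(u_n)$ act on $\ell^\infty$. Changing finitely many diagonal entries makes $\mathcal L$ uniformly strictly diagonally dominant, so $\mathcal L$ is Fredholm of index $0$. A kernel element vanishing at a site far to the left vanishes to the left of that site, by diagonal dominance, and hence everywhere. So the kernel has dimension at most one, and the range has codimension at most one.

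The set $\{f:\inf f>0\}$ is open, so it contains an $f$ with $\operatorname{Ran}\mathcal L+\mathbb Rf=\ell^\infty$. By the implicit function theorem, the solutions $(w,\mu)$ of
$$F(w)=\mu f$$
near $(u,0)$ form a curve.

Suppose $\mu$ vanished identically near $(u,0)$. Then there would be uncountably many stationary solutions uniformly close to $u$. By the local stable manifold theorem they would all connect $0$ to $1$, which is impossible.

So some $w$ close to $u$ has $\inf F(w)>0$ or $\sup F(w)<0$. This persists for nearby parameters. By Lemma 1(c) or its mirror version, either $c\le0$ on a whole neighbourhood or $c\ge0$ on a whole neighbourhood. The closures are therefore disjoint.

In particular $a_-=a_+\in(0,1)$ is impossible. The last assertion follows because $\{c=0\}$ is closed and $\bigcup_N\mathcal Q_N=\{a_-<a<a_+\}$. ∎

## 4. Proof of Corollary C

Define weights by $r_0=1$ and $r_n\alpha_n=r_{n+1}\beta_{n+1}$. Then $r_{n+p}=\hat kr_n$.

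**Part 1.** Here $r$ is periodic. Suppose $c\ne0$ at $a=\frac12$. Multiply the equation for $\Phi_n$ by $r_n\Phi_n'$, integrate, and sum over a period. The coupling terms combine into derivatives of $(\Phi_{n+1}(\xi+1)-\Phi_n(\xi))^2$, which integrate to zero. So
$$-c\sum r_n\int\Phi_n'^2=\sum r_n\int_0^1g=0,$$
a contradiction. Now apply Theorem B.

**Part 2.** Let $w$ be a lower certificate and put $\epsilon=1-a$. We may assume $\epsilon\le2\sqrt{\beta_jd}$ for all $j$, since otherwise $a<\max_j A_j(d)$.

From $F_n(w)\ge0$ and $w<1$ we get $w_n(a-w_n)\le d(\alpha_n+\beta_n)$. So each $w_n$ is $O(d)$ or $1-O(\sqrt d)$. Let $j$ be the first site of the second kind, and put $y=1-w_j$ and $y'=1-w_{j+1}$. Using $g(1-y')\le\epsilon y'$, the inequalities at $j-1$ and $j+1$ give
$$w_{j-1}\le d\alpha_{j-1}+Cd^{3/2},\qquad \frac{y'}y\ge\frac{d\beta_{j+1}}{\epsilon+Cd}.$$
Dividing $F_j(w)\ge0$ by $y(1-y)$ gives
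$$\begin{aligned}\epsilon&\ge y+\frac{d\beta_j}y\Big(1-\frac{w_{j-1}}{1-y}\Big)-d\alpha_j\frac{1-y'/y}{1-y}\\&\ge(1-d\alpha_j)y+\frac{d\beta_j}y\big(1-d\alpha_{j-1}-Cd^{3/2}\big)-d\alpha_j+\frac{\alpha_j\beta_{j+1}}{2\sqrt{\beta_j}}d^{3/2}-Cd^2.\end{aligned}$$
The AM–GM inequality on the first two terms yields $a\le A_j(d)+O(d^2)$. By Theorem A this bounds $a_+$ from above.

**Part 3.** By part 2, choose $d_1$ with $a_+(d_1)<1$, and let $a>a_+(d_1)$. By [1, Thms. 2.3, 2.5], $c=0$ for small $d$ and $c<0$ for large $d$. Put $d_3=\inf\{d>d_1:c<0\}$ and $d_2=\sup\{d<d_3:c>0\}$. Theorem B gives $d_2<d_3$, and Lemma 2 gives $d_1<d_2$ and $c=0$ on $[d_2,d_3]$. ∎

## 5. Proof of Theorem D

Constants now depend only on $p,K,J$. Put
$$h=(2Dd)^{-1/2},\qquad\nu=\frac v{Dh},\qquad\phi(y)=\frac1{1+e^{-y}},$$
and assume $h$ is small.

### 5.1 The speed

Choose a periodic $\chi$ with $\chi_0=0$ and $(L\chi)_n=D-\frac12(\alpha_n\ell_n^2+\beta_n\ell_{n-1}^2)$. Consider the fronts
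$$w_n(y)=\phi(y+hx_n)+h^2\chi_n\phi''(y+hx_n).$$
On $\mathbb R$ every derivative of $\phi$ is $O(\phi')$. Also $\phi''=\phi'(1-2\phi)$, $g(\phi)=\phi'(\phi-a)$ and $\nu=O(1/h)$. Taylor expansion gives
$$F_n(w(y);a)=\tfrac\nu2\phi'+\tfrac12\phi''+g(\phi)+O(h\phi')=\partial_yw_n\,\big(\rho+O(h)\big),\qquad\rho=\tfrac{\nu+1}2-a.$$
By Lemma 1(a), $w((\rho-Ch)t)-h$ is a subsolution and $w((\rho+Ch)t)+h$ is a supersolution. Comparison with translates of $U$ gives $c=-p\rho/h+O(1)$, which is part 1.

### 5.2 The period map

From now on $c(a,d)=0$. Then $\nu=\nu_0+O(h)$ with $\nu_0=2a-1$, and $v=O(h)$.

Stationarity of $m$ says that $m_n\alpha_n-m_{n+1}\beta_{n+1}$ is independent of $n$. Averaging $Lx=v$ shows that it equals $v$. Hence
$$m_n\alpha_n\ell_n=m_n\beta_n\ell_{n-1}+O(h)=m_{n-1}\alpha_{n-1}\ell_{n-1}+O(h).$$
By the definition of $D$, these numbers all equal $D+O(h)$. So $\mu_n:=D/(\alpha_n\ell_n)=m_n+O(h)$.

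With $q_n=(u_{n+1}-u_n)/(h\ell_n)$, the stationary equation reads
$$u_n=u_{n-1}+h\ell_{n-1}q_{n-1},\qquad q_n=q_{n-1}-h\mu_n\big(\nu q_{n-1}+2g(u_n)\big).\tag2$$
We also have
$$\hat k=\prod_1^p(1-h\nu\mu_n)^{-1}=e^{h\nu_0+O(h^2)}.\tag3$$

We now write $T$ in the coordinates $(u_0,q_0)$. Let $X^t$ be the flow of $X(u,q)=(q,-\nu_0q-2g(u))$. It has the heteroclinic solution $\gamma=(\phi,\phi')$. Put
$$H(u,q)=(u+\sigma hq,\,q),\qquad\sigma=\sum_1^pm_nx_n-\tfrac12,\qquad\|(u,q)\|_s=|u|+s|q|.$$
Let $z\in\mathbb C^2$, suppose that $s$ and $s\|z\|_s$ are bounded, and let $h/s$ be small. Then
$$\begin{aligned}&\|HTH^{-1}(z)-X^h(z)\|_s\le C(h^3s^{-4}+h^2s^{-2}),\\&\|X^h(z+e)-X^h(z)-DX^h(z)e\|_s\le Ch\|e\|_s^2\qquad(s\|e\|_s\le1),\\&\partial_qT(z)=\big(O(h),\,1+O(h/s)\big).\end{aligned}\tag4$$

To see this, use the bounded variables $\tilde u=su$, $\tilde q=s^2q$ and the step $\tilde h=h/s$. Then (2) keeps its form, with friction $s\nu$ and force $f=2\tilde u(\tilde u-s)(\tilde u-as)$. Both $T$ and $X^h$ are $\mathrm{id}+O(\tilde h)$ in $C^2$, which gives the last two estimates.

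For the first, replacing $\mu_n,\nu$ by $m_n,\nu_0$ costs $O(\tilde hh)$. The first-order terms then agree, and second-order terms containing the friction are $O(\tilde hh)$. The remaining second-order terms of $HTH^{-1}$ are
$$\tilde h^2\Big(\big(1-\textstyle\sum m_nx_n+\sigma\big)f,\ \big(\sum m_nx_n-\sigma\big)f'\tilde q\Big)=\tfrac12\tilde h^2(f,f'\tilde q),$$
as for the flow. The error is thus $O(\tilde h^3+\tilde hh)$. Dividing by $s$ gives the claim.

### 5.3 The invariant manifolds in complex time

Let $s=s(y)$ be the distance from $y$ to the poles $\pm i\pi$ of $\phi$. Let $\Omega^-$ be the rectangle $-Y\le\operatorname{Re}y\le1$, $|\operatorname{Im}y|\le\pi+1$, with the sectors $|\arg(y\mp i\pi+Rh)|<\pi/4$ removed. Put $\Omega^+=-\Omega^-$.

**Lemma 4.** For suitable large constants $Y,R$, the unstable manifold of $(0,0)$ and the stable manifold of $(1,0)$, without the fixed points, have entire parametrisations $\Gamma^-$ and $\Gamma^+$. They are real on $\mathbb R$, satisfy $\Gamma^\pm(y+h)=T(\Gamma^\pm(y))$, and
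$$\|\Gamma^\pm(y)-\gamma(y)\|_{s}\le Ch/s^2\quad\text{on }\Omega^\pm.\tag5$$

*Proof.* We treat $\Gamma^-$. For $\Gamma^+$, apply the same argument to $T^{-1}$ at $(1,0)$, where $DX$ has eigenvalues $-1$ and $2(1-a)$.

*Near the fixed point.* On bounded sets $T=\mathrm{id}+hX+O(h^2)$, and $DX(0)$ has eigenvalues $1$ and $-2a$. So $\Lambda=DT(0)$ has an eigenvalue $\lambda=1+h+O(h^2)$ with a real eigenvector $(1,1)+e$, where $e=O(h)$. Moreover $\|\Lambda^j\|\le C\lambda^j$.

The function $G_0(z)=\gamma(\log z)+ze$ is holomorphic near $0$. The defect $T(G_0(z))-G_0(\lambda z)$ is $O(h^2)$ and has a double zero at $0$, so it is $O(h^2|z|^2)$. The function $G=G_0+P$ solves $G(\lambda z)=T(G(z))$ provided that
$$P(z)=\sum_{j\ge0}\Lambda^jN_P(\lambda^{-j-1}z),\qquad N_P=T(G_0+P)-\Lambda P-G_0(\lambda\,\cdot).$$
In the norm $\sup_{|z|\le r}|P|/|z|^2$, the summation operator has norm $O(1/h)$. On the unit ball, $P\mapsto N_P$ has Lipschitz constant $O(hr)$. For a small fixed $r$ the contraction principle gives
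$$G(z)=\gamma(\log z)+O(h|z|),\qquad|z|\le r.\tag6$$
Extend $G$ to $\mathbb C$ by its functional equation. Put $\Gamma^-(y)=G(\lambda^{y/h})$ and fix $Y$ with $e^{-Y}<r/4$.

*Along horizontal lines.* By conjugation assume $\operatorname{Im}y\ge0$. For $y\in\Omega^-$ and $t\ge0$,
$$s(y)\ge Rh/2,\qquad s(y-t)\ge(s(y)+t)/3.\tag7$$
The variational equation along $\gamma$ has the solutions
$$\phi'=O(s^{-2}),\qquad\phi'(y)\int_{i\pi}^ye^{-\nu_0t}\phi'(t)^{-2}dt=O(s^3).$$
Their derivatives are $O(s^{-3})$ and $O(s^2)$, and their Wronskian is $e^{-\nu_0y}$. Hence the propagator from $y'=y-t$ to $y$, from the norm $\|\cdot\|_{s'}$ to $\|\cdot\|_s$, is bounded by $C(s'^2/s^2+s^3/s'^3)\le Cs'^2/s^2$.

Let $y_j=y_0+jh$ run from $-Y-h<\operatorname{Re}y_0\le-Y$ to a given point of $\Omega^-$. Put $s_j=s(y_j)$ and
$$E_j=h^{-1}s_j^2\,\|H\Gamma^-(y_j)-\gamma(y_j)\|_{s_j}.$$
By (6), $E_0\le C$. As long as $hE_l\le s_l$ for $l<j$, variation of constants with (4) and (7) gives
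$$E_j\le C+C\sum_{l<j}\Big(h+\frac{h^2}{s_l^2}(1+E_l^2)\Big)\le C_1+\frac{C_1}R\Big(1+\max_{l<j}E_l^2\Big).$$
Here $C_1$ is independent of $R$. For large $R$, induction yields $E_j\le2C_1$. Removing $H$ costs another $O(h/s^2)$. ∎

### 5.4 The splitting function and its limit at the pole

Let $\Sigma=\{|\operatorname{Re}y|<4h,\ |\operatorname{Im}y|<\pi-R'h\}$, with a constant $R'\gg R$. For $y\in\Sigma$, the disc of radius $s/4$ about $y$ lies in $\Omega^-\cap\Omega^+$, and $|\phi'(y)|\asymp s^{-2}$. By (5) and Cauchy's estimates, $|(\Gamma_1^+)'/\phi'(y)-1|\le\frac14$ on a concentric disc whose radius is a small fixed multiple of $s$.

That disc therefore contains a unique point $\tau(y)=y+O(h)$ with $\Gamma_1^+(\tau(y))=\Gamma_1^-(y)$. Define the *splitting function* $\Theta$ by
$$\Gamma^-(y)-\Gamma^+(\tau(y))=(0,\Theta(y)).\tag8$$
Both $\tau$ and $\Theta$ are holomorphic and real for real $y$, and $|\Theta|\le Ch/s^3$.

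Apply $T$ to the two points in (8). By (4),
$$\Gamma^-(y+h)-\Gamma^+(\tau(y)+h)=\Theta(y)\big(O(h),1+O(h/s)\big).$$
Compare this with (8) at $y+h$, using $|(\Gamma^+_1)'|\asymp s^{-2}$ and $(\Gamma_2^+)'=O(s^{-3})$. For $y,y+h\in\Sigma$ we get
$$|\tau(y+h)-\tau(y)-h|\le Chs^2|\Theta(y)|,\qquad|\Theta(y+h)-\Theta(y)|\le\frac{Ch}s|\Theta(y)|.\tag9$$

Now take any sequence of admissible parameters with $h\to0$, and pass to subsequences freely. The functions $(h\Gamma_1^\pm,h^2\Gamma_2^\pm)(i\pi+h\zeta)$ are locally bounded on $\mathbb C$, by (5) and the functional equation. They converge to entire maps $Z^\pm$ with
$$Z^\pm(\zeta+1)=T_*(Z^\pm(\zeta)).$$
Here $T_*$ is the polynomial automorphism obtained by composing the shears $u\mapsto u+\ell_{n-1}q$ and $q\mapsto q+2m_nu^3$ for $n=1,\dots,p$. By (5),
$$Z_1^\pm(\zeta)=\zeta^{-1}+O(\zeta^{-2})\qquad(\zeta\to\infty,\ |\arg(\pm\zeta)|\le2\pi/3).\tag{10}$$

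On the half-strip $|\operatorname{Re}\zeta|<4$, $\operatorname{Im}\zeta<-R'$, with $y=i\pi+h\zeta$, the functions $(\tau(y)-y)/h$ and $h^2\Theta(y)$ converge to bounded functions $\vartheta$ and $\Theta_*$. They satisfy $Z^-(\zeta)-Z^+(\zeta+\vartheta(\zeta))=(0,\Theta_*(\zeta))$.

**Lemma 5.** $\Theta_*\not\equiv0$.

*Proof.* By (10) and Cauchy's estimates, $(1/Z_1^\pm)'$ is close to $1$ on a half-plane $\pm\operatorname{Re}\zeta>C$. So $Z^\pm$ is an injective immersion there, and by the functional equation on all of $\mathbb C$.

If $\Theta_*\equiv0$, Lemma 3 gives $Z^-=Z^+\circ A$. Since $\vartheta$ is bounded, $A$ is a translation. Then (10) shows that the nonzero entire function $Z_1^-$ tends to $0$ at infinity, which is impossible. ∎

### 5.5 The size of the splitting

Put $\delta=\max_{[0,h]}|\Theta|$. By Lemma 5, $\Theta\not\equiv0$ for small $h$. By (9), the function $Q(y)=\log(\Theta(y+h)/\Theta(y))$ is holomorphic and $O(h/s)$.

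Let $b=\pi-(R'+1)h$. For $0<\operatorname{Re}y<h$ define
$$\kappa(y)=\text{const}+\frac1{2ih}\int_{-i(b+h/2)}^{i(b+h/2)}Q(\omega)\cot\frac{\pi(\omega-y)}h\,d\omega.$$
Bending the contour continues $\kappa$ to a neighbourhood of the rectangle $0\le\operatorname{Re}y\le h$, $|\operatorname{Im}y|\le b$. The residue theorem gives $\kappa(y+h)-\kappa(y)=Q(y)$.

The contour can be kept at distance at least $h/4$ from the poles. The differentiated kernel is then $O(h^{-2}e^{-2\pi|\operatorname{Im}(\omega-y)|/h})$, so $|\kappa'|\le C/s$. Normalise $\kappa(ib)=0$. Then $|\kappa|\le C\log(1/h)$ on the rectangle, and $|\kappa(i\pi+h\zeta)|\le C\log|\zeta|$ on its upper half.

Consequently $\Psi=\Theta e^{-\kappa}$ extends to an $h$-periodic holomorphic function
$$\Psi(y)=\sum_{j\in\mathbb Z}\Psi_je^{-2\pi ijy/h}\quad\text{on }|\operatorname{Im}y|\le b.$$
It is bounded by $h^{-C}$, and $h^C|\Theta|\le|\Psi|\le h^{-C}|\Theta|$ on the rectangle.

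*Upper bound.* We have $|\Psi_j|\le h^{-C}e^{-2\pi|j|b/h}$. In §5.7 we show that $\Theta$ has a zero in $[0,h]$. This bounds $\Psi_0$ by the sum of the other $|\Psi_j|$, so
$$\delta\le h^{-C}e^{-2\pi^2/h}.\tag{11}$$

*Lower bound.* Along a subsequence, $h^2\Psi(i\pi+h\zeta)$ converges to a $1$-periodic function $\Psi_*$ on $\operatorname{Im}\zeta<-R'-1$. For $0\le\operatorname{Re}\zeta\le1$ it satisfies $|\zeta|^{-C}|\Theta_*|\le|\Psi_*|\le|\zeta|^C$. Hence
$$\Psi_*=\sum_{j\ge0}S_je^{-2\pi ij\zeta},\qquad S_j=\lim h^2e^{2\pi^2j/h}\Psi_j.$$
By Lemma 5 some $S_j$ is nonzero. Since $\max_{\mathbb R}|\Psi|\ge|\Psi_j|$, we eventually have $\delta\ge h^Ce^{-2\pi^2j/h}$ along the subsequence.

Every sequence of parameters with $h\to0$ has such a subsequence, so uniformly
$$\delta\ge e^{-C/h}.\tag{12}$$
For $p=1$ we show next that $j\le1$ is always possible. The same reasoning then gives
$$\delta\ge h^Ce^{-2\pi^2/h}.\tag{13}$$

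### 5.6 The case $p=1$

Suppose $S_0=S_1=0$. By (9), $\Theta_*=O(|\zeta|^Ce^{-4\pi|\zeta|})$ for $|\operatorname{Re}\zeta|\le1$, and $\vartheta(\zeta+1)-\vartheta(\zeta)=O(e^{-3\pi|\zeta|})$ there.

For $\zeta$ on the negative imaginary axis, write
$$\vartheta(\zeta)=\oint\frac{\vartheta(\omega)\,d\omega}{1-e^{-2\pi i(\omega-\zeta)}},$$
integrating around the rectangle $|\operatorname{Re}\omega|\le\frac12$, $-N\le\operatorname{Im}\omega\le-R'-2$. The top side and the sum of the two vertical sides contribute $O(e^{-2\pi|\zeta|})$. As $N\to\infty$, the bottom side tends to a constant $\vartheta_\infty$ independent of $\zeta$.

Put $f^-=Z_1^-$ and $f^+=Z_1^+(\cdot+\vartheta_\infty)$. Since $(Z_1^+)'=O(\zeta^{-2})$,
$$f^+-f^-=O(|\zeta|^{-2}e^{-2\pi|\zeta|})\qquad(\zeta\to-i\infty).\tag{14}$$
Both functions solve
$$f(\zeta+1)-2f(\zeta)+f(\zeta-1)=2f(\zeta)^3.\tag{15}$$

Let $e=f^\pm-1/\zeta$. By (10), (15) and Cauchy's estimates, $e''-6\zeta^{-2}e=O(\zeta^{-5})$ in $\pm\operatorname{Re}\zeta\ge0$. Equivalently, $(\zeta^{-4}(\zeta^2e)')'=O(\zeta^{-7})$. Integrating twice gives $e=e_\pm\zeta^{-2}+O(\zeta^{-3})$ with constants $e_\pm$. These are equal by (14), so $f^+-f^-=O(|\zeta|^{-3})$ as $\zeta\to+i\infty$.

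It follows that
$$B(t)=\frac1{2\pi}\int_{\mathbb R}(f^+-f^-)(i\eta)\,e^{it\eta}\,d\eta$$
is continuous on $0\le\operatorname{Im}t\le2\pi$ and holomorphic inside. It also satisfies $B(t)=B(0)+B_1t+O(|t|^{3/2})$ for some constant $B_1$.

The functions $f^+$ and $f^-$ lie in the Hardy spaces $H^2$ of the right and left half-planes. By the Paley–Wiener theorem, $f^+(\zeta)=\int_0^\infty B(t)e^{-t\zeta}dt$. Hence $B(0)=1$, and (15) becomes $(\cosh t-1)B=B*B*B$ for $t>0$. By boundary uniqueness this identity holds on the whole closed strip, with convolutions taken along segments from $0$.

So $W(t)=e^{-iB_1t}B(it)$ is continuous on $[0,2\pi]$, analytic inside, and
$$(1-\cos t)W=W*W*W,\qquad W=1+O(t^{3/2}).$$
The difference $V=W-\overline W$ satisfies $(1-\cos t)V=V*k$ with a kernel $k(t)=3t+o(t)$. Therefore $A=\sup_{0<t\le t_0}t^{-3/2}|V(t)|$ is finite and satisfies $A\le(\frac{24}{35}+o(1))A$ as $t_0\to0$. So $W$ is real near $0$, and hence on $[0,2\pi]$.

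Let $t_1\le2\pi$ be the first positive zero of $(1-\cos t)W$. Then $W>0$ on $[0,t_1)$, so $(W*W*W)(t_1)>0$. This contradiction proves (13).

### 5.7 From splitting to pinning

Let $u^\pm(y)$ be the stationary sequences with $(u_0,q_0)=\Gamma^\pm(y)$. Then $u^\pm_{n+p}(y)=u_n^\pm(y+h)$. Cauchy's estimates applied to (5) and (6), together with (2), give for real $y$
$$\partial_yu_n^-\asymp\lambda^{y/h+n/p}\quad(n\le0,\ y\le\tfrac12),\qquad\partial_yu_n^+\asymp\tilde\lambda^{-y/h-n/p}\quad(n\ge0,\ y\ge-\tfrac12).\tag{16}$$
Here $\tilde\lambda=1+h+O(h^2)$, and both derivatives are positive.

For $y\in[0,h]$, let $w(y)$ equal $u^-(y)$ on $n\le0$ and $u^+(\tau(y))$ on $n\ge0$. By (16) this is a front, and
$$F_n(w(y))=0\quad(n\ne0),\qquad F_0(w(y))=-d\alpha_0\ell_0h\,\Theta(y).$$

**A real zero of $\Theta$.** The stationary front $u=U(0)$ equals $u^-(y_1)=u^+(y_2)$ for some real $y_1,y_2$. After a translation $y_1\in[0,h)$, so $u_0=\frac12+O(h)$. If $y_2<-\frac14$, some $y_2+jh$ with $j\ge0$ lies in $[-\frac12,-\frac14]$. Then $u_{jp}<u_0$, contradicting the monotonicity of $\Phi_0$. So $y_2\ge-\frac14$, and (16) forces $y_2=\tau(y_1)$. Thus $\Theta(y_1)=0$, which completes the proof of (11).

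**Lower bound on the width.** Choose $y\in[0,h]$ with $|\Theta(y)|=\delta$, and write $w=w(y)$. Say $F_0(w)>0$; the other sign is the mirror case. With $\xi_n=\partial_yu_n^-(y)$ and the weights of §4, put $\eta_0=0$ and
$$\eta_n=\xi_n\sum_{j=n}^{-1}\frac{\sum_{l\le j}r_l\xi_l}{d\,r_j\alpha_j\xi_j\xi_{j+1}}\qquad(n<0).$$
Since $\xi$ solves the linearised equation, substitution gives $d(L\eta)_n+g_u(w_n)\eta_n=-1$ for $n<0$.

By (3) and (16), $r_l\xi_l$ is comparable to a geometric sequence with ratio $1+2ah/p+O(h^2)$. So the inner sum is at most $Cr_j\xi_j/h$, and $0\le\eta_n\le C/(dh^2)\le C$. The mirror formula defines $\eta_n$ for $n>0$; there the ratio is $1-2(1-a)h/p+O(h^2)$.

Take $\epsilon=h\delta/C'$ with $C'$ large. Then $F_n(w-\epsilon\eta)\ge\epsilon/2$ for every $n$, including $n=0$. The infimum stays positive when $a$ increases by $\epsilon/C$. By Lemma 1(c),
$$a_+-a_-\ge h\delta/C.$$
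With (12) and (13), this proves both lower bounds.

**Upper bound on the width.** By (8), (9) and (16), $\sup_n|w_n(h)-w_{n+p}(0)|\le C\delta$. Follow the path $w(y)$ for $0\le y\le h$, then the segment from $w(h)$ to $(w_{n+p}(0))_n$, and extend by translation. This gives a path of fronts $\bar w(t)$, $t\in\mathbb R$, continuous in $\ell^\infty$, with
$$\bar w_n(t+1)=\bar w_{n+p}(t),\qquad|F(\bar w(t);a)|\le C_2d\delta.$$

Put $\epsilon=2MC_2d\delta$, which is small by (11), and $a'=a-M\epsilon$. Lemma 1(a) gives $F(\bar w(t)-\epsilon;a')>0$.

Suppose $c(a',d)\ge0$. Then there is a front $u$ with $F(u;a')\le0$. The quantity $\inf_n(u_n-\bar w_n(t)+\epsilon)$ is positive for $t\ll0$ and negative for $t\gg0$, so it vanishes for some $t$. It is then attained at some site $n$, because both limits equal $\epsilon$. At that site $F_n(u;a')\ge F_n(\bar w(t)-\epsilon;a')>0$, a contradiction.

Thus $a_-\ge a-Cd\delta$, and by the mirror argument $a_+\le a+Cd\delta$. With (11), this completes the proof of Theorem D. ∎

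On $\mathbb Z$ we have $D=1$, and $a=\frac12$ is pinned by Corollary C. Parts 2 and 3 then give the formula in the abstract.
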